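\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pp}{{\mathbb P}}
\newcommand\sA{{\mathcal A}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sT{{\mathcal T}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fn{{\mathfrak n}}

\begin{document}
\title{The reduced components of the Hilbert scheme of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \noindent\textbf{Abstract.} Let $\HH(d,g)$ be the Hilbert scheme of locally Cohen-Macaulay curves in $\pp^3$ in characteristic zero. We show that the generic curve of any generically reduced component is a local complete intersection, that it has embedding dimension at most two outside a finite set, and that at every point one of its two equations has multiplicity at most two. In particular every unobstructed space curve is a flat limit of local complete intersections. We deduce that, for fixed $d\ge 3$ and $g\to-\infty$, almost all components of $\HH(d,g)$ are non-reduced. Only $O(|g|^{\lfloor d/2\rfloor-1})$ components are generically reduced, while the total number is at least of order $|g|^{\lfloor 3d/4\rfloor-1}$.

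\medskip
\noindent{\bf AMS Subject Classification.} 14C05, 14H50, 14M06, 14M10.}

\section{Introduction}
The aim of this paper is to find out what the generically reduced components of the Hilbert scheme $\HH(d,g)$ of space curves can look like, and how many of them there are. Since Mumford's example \cite{Mu} many non-reduced components have been constructed, see e.g.\ \cite{K1,E,Na,KO,D}. Martin-Deschamps and Perrin \cite{MDP} proved that $\HH(d,g)$ nearly always has at least one, namely the component of extremal curves. In the opposite direction, Kleppe \cite{K3} described the components through a Buchsbaum curve of diameter one and showed that all of them are generically smooth. These results concern curves whose cohomology is known, or which lie on surfaces of a known kind.

Here we make no such assumption. We prove that the generic curve of \emph{any} generically smooth component is a local complete intersection, with singularities of a restricted type (Theorem~\ref{main}). Thus every unobstructed curve deforms to a local complete intersection (Corollary~\ref{limit}), and a single bad point of the generic curve makes a component non-reduced. The restriction is strong enough to bound the number of generically smooth components (Theorem~\ref{count}). It follows that, \emph{for every $d\ge3$, the proportion of generically reduced components of $\HH(d,g)$ tends to zero as $g\to-\infty$} (Corollary~\ref{almost}).

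The starting point is Tyurin's observation that restriction from a Fano threefold to an anticanonical surface has Lagrangian image, see \cite{T}, and \cite{CL} for lines and conics. We let the surface pass through a singular point of the curve, and compare with the dimension formula of Brian\c con and Iarrobino for punctual schemes. For the count we view curves with a given cycle as sections of a compactified vector bundle over $\pp^1$. Sections of such compactifications are studied, by other methods, in \cite{ChL}. The lower bound for the total number of components rests on the work of Nollet and Schlesinger \cite{N,NS}.

By linkage our criterion also yields non-reduced components of smooth connected curves (Example~\ref{smooth}). We do not know whether such components are in the majority among all components of smooth curves.

\subsection{Notations and terminology}
The field $k$ is algebraically closed of characteristic zero, and $\pp^3$ has coordinates $X_0,\dots,X_3$. By a curve we mean a locally Cohen-Macaulay subscheme $C\subset\pp^3$ of pure dimension one. Its ideal sheaf is $\sI_C$ and its normal sheaf is $\sN_C$. Curves of degree $d$ and arithmetic genus $g$ form the scheme $\HH(d,g)$, whose tangent space at $(C)$ is $H^0(\sN_C)$. If $(C)$ is a smooth point, $C$ is called unobstructed. Components are irreducible and non-embedded. A component is either generically smooth (equivalently, generically reduced) or \emph{non-reduced}, i.e.\ nowhere reduced. Its \emph{generic curve} is any member of a suitably small dense open subset.

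\begin{definition}
A subscheme of codimension two in a smooth variety is {\rm mild} at a point if its ideal there has two generators $F,G$, where $F$ either has order one, or has order two and a quadratic part of rank at least two. It is mild if this holds at all of its points.
\end{definition}

We use this for curves in $\pp^3$ and for finite subschemes of a plane. It is an open condition in flat families.

\section{Background}
We collect what we need about normal sheaves, punctual schemes and linkage.

\subsection{Restriction to four planes}
Let $C$ be a curve of degree $d$. Let $S=\{s=0\}$ be a union of four planes such that $C\cap S$ is finite and avoids the singular locus of $S$. For $p\in C\cap S$ let $\Gamma_p$ be the part of $C\cap S$ supported at $p$, and let $m_p$ be its length. The tangent space $\Theta_p$ at $\Gamma_p$ to the Hilbert scheme of the plane containing it has dimension $2m_p$, by \cite{F}. Intersecting deformations of $C$ with $S$ gives a linear map
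\[ \mathrm{res}:H^0(\sN_C)\longrightarrow \Theta:=\bigoplus_p\Theta_p ,\qquad \dim\Theta=8d .\]

\begin{proposition}\label{lagr}
{\rm (a)} The image $\Lambda$ of\, $\mathrm{res}$ has dimension $4d$, and the kernel is dual to $H^1(\sN_C)$.

{\rm (b)} For every $p$, the projection of $\Lambda$ to $\Theta_p$ has dimension at least $m_p+1$.
\end{proposition}

\begin{proof}
Let $\fg$ be the trace-free part of $R\sH om(\sI_C,\sI_C)$. This perfect complex is self-dual under the trace form. Since $\sI_C$ has local projective dimension at most one, $\fg\cong{\mathcal E}xt^1(\sI_C,\sI_C)[-1]\cong\sN_C[-1]$. The derived restriction $\fg_S$ is the corresponding complex for $C\cap S\subset S$. Multiplication by $s$ gives an exact sequence
\[ 0\to H^1(\fg(-4))\to H^1(\fg)\xrightarrow{\ \mathrm{res}\ }H^1(\fg_S)=\Theta\xrightarrow{\ \partial\ }H^2(\fg(-4)). \]
By Serre duality $H^1(\fg(-4))$ is dual to $H^2(\fg)=H^1(\sN_C)$. As $\omega_S\cong\sO_S$, Serre duality also gives a non-degenerate skew form $\langle\, ,\rangle$ on $\Theta$, and $\partial$ is the transpose of $\mathrm{res}$ up to sign. Hence $\Lambda^\perp=\ker\partial=\Lambda$, which proves (a).

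The $\Theta_p$ come from summands of $\fg_S$ with disjoint supports, so they are mutually orthogonal. On $\Theta_p$ the form is Mukai's form \cite{Mk} attached to the generator $\omega$ of $\omega_S$. This is a regular 2-form on the Hilbert scheme of points of the smooth part of $S$, and at a reduced scheme it is, up to a fixed non-zero constant, the sum of the values of $\omega$ at the points. So if $v,v'$ are vector fields near $p$, their pairing at $\Gamma$ is, up to that constant, the trace of the function $\omega(v,v')$ acting on $\sO_\Gamma$. Indeed this holds for reduced $\Gamma$, and these are dense \cite{F}.

Take for $v,v'$ two independent infinitesimal translations of an affine chart of $\pp^3$, parallel to the plane through $p$. Their classes lie in the projection $\Lambda_p$ of $\Lambda$, and their pairing is a non-zero multiple of $m_p$. Thus $\Lambda_p$ is not isotropic. Its orthogonal space in $\Theta_p$ is $\Lambda^\perp\cap\Theta_p=\Lambda\cap\Theta_p$, which is contained in $\Lambda_p$. The inclusion is therefore strict, and we get (b).
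\end{proof}

\subsection{Punctual Hilbert schemes}
Let $P_m$ be the variety of ideals of colength $m$ in $k[[x,y]]$. The curvilinear ideals, i.e.\ those of order one, form a dense open subset of dimension $m-1$ (\cite{B}). More precisely, the ideals of order $\nu$ with a given local Hilbert function $(t_0,t_1,\dots)$ form an irreducible stratum of dimension
\begin{equation}\label{BI}
m-\sum_{i\ge\nu}\frac{e_i(e_i+1)}2 ,\qquad e_i:=t_{i-1}-t_i\ge0 ,\qquad \sum_{i\ge\nu}e_i=\nu ,
\end{equation}
see \cite{B}, Thm.\;III.3.1, and \cite{I}. Coordinate changes act on $P_m$ through a connected algebraic group $G_m$.

\begin{lemma}\label{punct}
{\rm (a)} In $P_m$, the non-curvilinear ideals form a set of dimension at most $m-2$, and the non-mild ideals form a set of dimension at most $m-3$.

{\rm (b)} The normalization of the mild locus of $P_m$ is smooth. In it, the complement of the set of ideals $(x^m,\,y-c_1x-\dots-c_{m-1}x^{m-1})$ contains $\lfloor m/2\rfloor$ prime divisors.
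\end{lemma}

\begin{proof}
(a) The first assertion is clear from \eqref{BI}. A mild ideal that is not curvilinear can be brought to the form
\[ J_{a,b}=(xy,\ x^a-y^b),\qquad 2\le a\le b,\quad a+b=m .\]
Its Hilbert function is $(1,2,\dots,2,1,\dots,1)$ with $a-1$ twos. By \eqref{BI} these are exactly the strata of dimension $m-2$. Since mildness is open, the orbit of $J_{a,b}$ is open and dense in its stratum, and (a) follows.

(b) The normalization of the mild locus is a finite union of $G_m$-orbits of codimension at most one, so it is smooth. For $m\ge2$ the curvilinear schemes tangent to $x=0$ give one divisor. It remains to see that only one divisor lies over the orbit of each $J_{a,b}$.

Consider an arc in $P_m$ with special point $J_{a,b}$ and curvilinear generic point. It is a subscheme $\Gamma$ defined by two elements $F,G$ of $k[[t,x,y]]$ that lift $xy$ and $x^a-y^b$. By the Morse lemma there are coordinates $u,v$ over $k[[t]]$, congruent to $x,y$ modulo $t$, with $F=uv-\epsilon(t)$. The support of $\Gamma$ is a section $(u_0(t),v_0(t))$, and $u_0v_0=\epsilon$.

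If $\epsilon=0$, then all zeros of $G(u,0)$ and $G(0,v)$ lie on this section. This forces $u_0=v_0=0$ and $G\in(u,v)^2$, so the generic fibre is not curvilinear. Hence $n:=\ord\epsilon$ is finite, and $\Gamma$ is $m$ times the section on the normal surface $F=0$. Computing the lengths of $\sO_\Gamma/(u)$ and $\sO_\Gamma/(v)$ in two ways, we get
\[ m\ord u_0=nb,\qquad m\ord v_0=na .\]
After rescaling $u$ and $v$ by units of $k[[t]]$, both $u_0$ and $v_0$ are powers of $t$. In the coordinates $u-u_0,\ v-v_0$ the ideal of $\Gamma$ now depends only on $n$. So any two such arcs are conjugate under $G_m(k[[t]])$ after substitutions $t\mapsto t^j$. Their lifts to the normalization have centres in the same $G_m$-orbit, and we are done.
\end{proof}

\subsection{Linkage}\label{link}
Let $C$ and $C'$ be linked by a complete intersection $Y$ of two surfaces of degree $f$. By \cite{K2}, linkage identifies the Hilbert-flag schemes of pairs $(C\subset Y)$ and $(C'\subset Y)$. If $H^1(\sI_C(f))=H^1(\sI_C(f-4))=0$, this scheme is smooth over both Hilbert schemes at the given pair. In that case the components through $(C)$ correspond to those through $(C')$, and generic smoothness is preserved. We use this only in Example~\ref{smooth}.

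\section{The generic curve of a reduced component}
Our first main result is the following.

\begin{theorem}\label{main}
Let $V$ be a generically smooth component of\, $\HH(d,g)$, with generic curve $C$. Then:

{\rm (a)} $C$ is mild. In particular it is a local complete intersection.

{\rm (b)} $C$ has embedding dimension at most two outside a finite set.

{\rm (c)} Two distinct irreducible components $Z,Z'$ of $C_{\rm red}$ satisfying $H^1(\sN_Z)=H^1(\sN_{Z'})=0$ are disjoint.
\end{theorem}

We treat the general points of $C$ first. Choose a variety $B$, \'etale over $V$ and mapping to the smooth locus of $\HH(d,g)$, such that the cycle of the curve $C_b$, $b\in B$, is $\sum m_iZ_{i,b}$ for flat families of distinct integral curves $Z_{i,b}$ of degree $d_i$.

\begin{proposition}\label{indep}
Assertion {\rm (b)} holds. Moreover, for general $b$ and four general planes $S$, the map $b\mapsto(Z_{i,b}\cap S)_i$ has rank $4\sum d_i$, and its $i$-th factor has rank $4d_i$.
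\end{proposition}

\begin{proof}
\'Etale locally on $B$, the scheme $C_b\cap S$ is a disjoint union of punctual schemes, $4d_i$ of which lie on $Z_{i,b}$ and have length $m_i$. Each is determined by its support and by its translate to a fixed origin, which is a point of $P_{m_i}$. Let $\lambda$ be the rank of the map in the statement. By Proposition~\ref{lagr}\,(a) for $Z_{i,b}$, the $i$-th factor has rank at most $4d_i$, so $\lambda\le4\sum d_i$.

Put $\epsilon_i=1$ if $C_b$ has embedding dimension three along $Z_{i,b}$, and $\epsilon_i=0$ otherwise. If $\epsilon_i=1$, the corresponding points of $P_{m_i}$ are not curvilinear. Since $T_bB=H^0(\sN_{C_b})$, Proposition~\ref{lagr}\,(a) for $C_b$ and Lemma~\ref{punct}\,(a) give
\[ 4d\ \le\ \lambda+\sum_i4d_i(m_i-1-\epsilon_i)\ \le\ 4d-4\sum_id_i\epsilon_i .\]
So every $\epsilon_i$ is zero and all the inequalities are equalities.
\end{proof}

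\begin{proof}[Proof (of Theorem~\ref{main})]
(a) Suppose that the generic curve is not mild. After replacing $B$ by a variety \'etale over it, we have a morphism $p$ from $B$ to an affine chart of $\pp^3$ such that $C_b$ is not mild at $p(b)$. Let $C'_b$ be the translate of $C_b$ by $-p(b)$.

Consider the pairs $(b,H)$, where $H$ is a plane through the origin and $C'_b\cap H$ is finite. The section $C'_b\cap H$ is not mild at the origin. Indeed, cutting by a non-zero-divisor preserves the number of generators of the ideal, and it can neither lower the order of a function nor raise the rank of a quadratic form. Choose a pair $(b_0,H)$ for which the length $m$ of the section at the origin is least. Translating the whole family, we may assume that $p(b_0)=0$.

Near $b_0$ the schemes $C'_b\cap H$ form a finite flat family. \'Etale locally we can split off the part of degree $m$ that specializes to the origin. By the choice of $m$, every fibre of this part is supported at the origin. We thus get a morphism from a neighbourhood of $b_0$ to $\Hilb^m(H)$, with image in the non-mild locus of $P_m$. As $B$ is smooth, Lemma~\ref{punct}\,(a) shows that its differential has rank at most $m-3$ everywhere.

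Complete $H$ by three general planes to a surface $S$. The first order deformations of $C_{b_0}$ given by the families $C_b$ and $C'_b$ differ by infinitesimal translations, and these form a space of dimension three. Hence the image of $H^0(\sN_{C_{b_0}})=T_{b_0}B$ in $\Theta_0$ has dimension at most $(m-3)+3=m$. This contradicts Proposition~\ref{lagr}\,(b).

(b) is contained in Proposition~\ref{indep}.

(c) By Proposition~\ref{lagr}\,(a), the map $\mathrm{res}$ is injective for $Z$ and for $Z'$. Proposition~\ref{indep} then shows that $T_bB\to H^0(\sN_Z)\oplus H^0(\sN_{Z'})$ is surjective. So $B$ dominates a neighbourhood of $(Z,Z')$ in the product of the two Hilbert schemes. A general projective translate of $Z'$ misses $Z$, and we get (c).
\end{proof}

Since an unobstructed curve lies on a generically smooth component, we obtain

\begin{corollary}\label{limit}
Every unobstructed space curve is a flat limit of local complete intersection curves that are planar outside a finite set.
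\end{corollary}

\begin{example}\label{ex}
{\rm (a)} The generic curve of the non-reduced extremal component of \cite{MDP} is the union of a plane curve of degree $d-2$ and a double line with support in the same plane. The two supports do not move independently, so Proposition~\ref{indep} gives a new proof of the non-reducedness.

{\rm (b)} For $g\ll0$ the scheme $\HH(3,g)$ has about $|g|/3$ components (\cite{N}). All but two are families of triple lines of type $(a,b)$, with $g=-2-3a-b$. The generic triple line of this type has $b$ points at which its ideal is $(x^2,xy,y^2-tx)$. Hence all of these components with $b>0$ are non-reduced.

{\rm (c)} The vanishing in Theorem~\ref{main}\,{\rm (c)} is needed. A plane quartic with a line attached at one point is the generic curve of a component of arithmetically Cohen-Macaulay, hence unobstructed, curves in $\HH(5,3)$.
\end{example}

\begin{example}\label{smooth}
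Link a generic triple line of Example~\ref{ex}\,{\rm (b)} by two general surfaces of degree $f\gg0$. The residual curve is connected, and it is smooth away from the $b$ special points by the usual Bertini argument. At a special point its ideal is generated by the entries of a general combination of the columns of
$\left(\begin{smallmatrix}0&x&y\\x&y&t\end{smallmatrix}\right)$,
so it is smooth there too. By \S\ref{link}, each of the components with $b>0$ gives a non-reduced component of smooth connected curves of degree $f^2-3$ and genus $g+(f-2)(f^2-6)$.
\end{example}

\section{On the number of reduced components}
Let $n(d,g)$ be the number of components of $\HH(d,g)$, and let $r(d,g)$ be the number of generically smooth ones. Throughout this section $d$ is fixed and $g\to-\infty$.

\begin{theorem}\label{count}
For $d\ge2$ we have $r(d,g)=O(|g|^{\lfloor d/2\rfloor-1})$.
\end{theorem}

We shall describe curves by a large number of local data, subject to a bounded number of global conditions. The next lemma shows that such conditions create only boundedly many components. All products in it are taken over $T$.

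\begin{lemma}\label{sum}
Let $E$ be a vector bundle of rank $e$ on a variety $T$. Let $B,Y_1,\dots,Y_\rho$ be $T$-schemes of finite type with $T$-morphisms to $E$, all denoted by $o$. Assume that

{\rm (i)} $B$ is irreducible, and each $Y_\alpha\to T$ is smooth with irreducible fibres;

{\rm (ii)} the sets $o(Y_{\alpha,\tau})$, $\tau\in T$, are stable under $k^*$;

{\rm (iii)} for each set $J$ of indices, the linear spans of\, $\bigcup_{\alpha\in J}o(Y_{\alpha,\tau})$ form a subbundle $E_J$.

\noindent Let $M\subset B\times Y_1^{n_1}\times\dots\times Y_\rho^{n_\rho}$ be defined by $o(b)+\sum o(y_i)=0$. Then the number of irreducible components of $M$, up to permutation of equal factors, is bounded independently of $n_1,\dots,n_\rho$.
\end{lemma}

\begin{proof}
The product is irreducible, and a component $M'$ of $M$ has codimension at most $e$ in it. Project $M'$ successively by $(b,y_1,\dots,y_i)$, $i=0,1,\dots$. For all but at most $e$ values of $i$, the dimension of the image grows by the full relative dimension of the $i$-th factor. Absorb the exceptional factors into $B$, and then also all factors of any type $\alpha$ of which at most $e$ remain. This replaces $B$ by one of finitely many schemes $B'$.

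Let $Y$ be the product of the remaining factors, $J$ the set of their types, and $T'$ the closure of the image of $M'$ in $T$. At the generic point of $M'$, each remaining $y_i$ is generic over $\tau$ and the earlier coordinates. So $M'$ dominates the irreducible scheme $Y_{T'}$.

The closures of the $j$-fold sums of the cone $o(Y_{\alpha,\tau})$ form an increasing chain of irreducible cones, which reaches the linear span for $j\ge e$. Hence the sum map $Y\to E_J$ is dominant on every fibre over $T$, and it is smooth on an open set $Y^\circ$ that meets every fibre. Now $M=B''\times_{E_J}Y$, where $B''\subset B'$ is the preimage of $E_J$, mapped to $E_J$ by minus the sum. Since $M'$ meets $B''\times_{E_J}Y^\circ$, it dominates a component of $B''$. This leaves finitely many choices of $T'$.

Given $T'$, the component $M'$ is determined by a component of the fibre of $M\to Y$ over the generic point of $Y_{T'}$. Up to a field extension this is a fibre of $B''\to E_J$, and such fibres have boundedly many components.
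\end{proof}

\begin{proof}[Proof (of Theorem~\ref{count})]
Let $\ell$ be the line $X_0=X_1=0$. Then $\pp^3\setminus\ell$ is the total space of $\sO(1)^2$ over $\pp^1$, with fibre coordinates $x=X_2$ and $y=X_3$. Curves of degree $d$ that miss $\ell$ are the same as sections of the relative Hilbert scheme $\sH\to\pp^1$ of $d$ points in the fibres. Let $\sH^\circ\subset\sH$ be the open set of mild schemes. Call such a curve \emph{admissible} if its section lies in $\sH^\circ$ and $x$ generates the algebra of its generic fibre over $\pp^1$.

\medskip\noindent\emph{Step 1. Reduction to admissible curves.}
Let $C$ satisfy (a) and (b) of Theorem~\ref{main}. The planes $H$ for which $C\cap H$ fails to be finite and mild form a set of dimension at most one. Indeed, at a point of embedding dimension at most two, at most one plane gives a non-curvilinear section. At each of the finitely many other points, a general plane gives a mild section. So a general pencil contains no bad plane, and its axis misses $C$. The generic fibre is curvilinear, so it is generated by a general linear form.

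Components are stable under $\mathrm{PGL}_4$. Hence the generic curve of every generically smooth component is admissible. It now suffices to cover the admissible curves by $O(|g|^{\lfloor d/2\rfloor-1})$ irreducible closed subsets of $\HH(d,g)$.

The Chow variety of cycles of degree $d$ does not depend on $g$. By noetherian induction we may therefore restrict to curves whose cycle $\sum m_iZ_i$ belongs to a family with irreducible base $T$, and we may replace $T$ by a dense open subset of a finite cover. We may assume that the cycles miss $\ell$ and that $x$ separates the points of their generic fibres. In Steps 2 and 3 we work with the cycle at the geometric generic point of $T$. After such a replacement, the constructions spread out over $T$ and keep their properties in every fibre.

\medskip\noindent\emph{Step 2. Polar parts.}
Forgetting $y$, we map the cycle to a plane curve of degree $d$. Let $\sA$ be its structure sheaf, viewed as an algebra on $\pp^1$. Let $\fn\subset\sA(1)$ be the twisted nilradical, a vector bundle of some rank $r$. On an admissible curve, $y$ is a rational section of $\sA(1)$. Write $y=y_s+y_n$, with $y_s$ semisimple and $y_n$ nilpotent. Then $y_s$ depends only on the cycle, and $y_n$ is a rational section of $\fn$.

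Conversely, for any rational section $y_n$ of $\fn$, the element $y=y_s+y_n$ has the same characteristic polynomial as $y_s$. So it is integral over $\sO_{\pp^1}$, and $\sO_C=\sA[y]$ defines a curve with the given cycle. We have
\begin{equation}\label{genus}
1-g=\chi(\sA)+\sum_{t\in\pp^1}h_t,\qquad h_t:=\mathrm{length}\,(\sA[y]/\sA)_t ,
\end{equation}
and $h_t$ depends only on the polar part of $y_n$ at $t$. A collection of polar parts comes from a rational section if and only if its class in $H^1(\fn)$ is zero. The section is then unique up to $H^0(\fn)$.

\medskip\noindent\emph{Step 3. A compactification.}
Let $U=\pp^1\setminus\Delta$ be a dense open set over which the reduced plane curve is \'etale. Then $y_s$ is regular on $U$. Sending $\nu$ to the graph of $y_s+\nu$ embeds the total space of $\fn|_U$ in $\sH$. Its closure $\sZ$ is projective, since the Hilbert-Chow morphism is projective. Over $U$, the subset $\fn|_U$ of $\sZ$ is the locus where $x$ generates the algebra. The group scheme $\fn\rtimes{\mathbb G}_m$ acts on $\sZ|_U$ by $y\mapsto y_s+\lambda(y-y_s)+\nu$.

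We use resolution and principalization in the form that commutes with smooth morphisms, and hence with group actions (\cite{Ko}, Ch.\;3). Let $W$ be a resolution of the normalization of $\sZ$ that is an isomorphism over its smooth locus. Let $W'\to W$ be a log resolution of the complement of $\fn|_U$, and let $\pi:W'\to\pp^1$ be the projection. The action lifts to both varieties over $U$. After enlarging $\Delta$ and blowing up over $\Delta$ only, we may assume that $D:=W'\setminus\fn|_U$ is a simple normal crossing divisor, and that $W'$ and all strata of $D$ are smooth over $U$. We get an exact sequence of vector bundles
\[ 0\to\sT\to T_{W'}(-\log D)\to\pi^*T_{\pp^1}(-\log\Delta)\to0 .\]
Fix $N$ so large that the tautological rational section of $\pi^*\fn$ has poles bounded by $ND$, and that the action defines a map $\pi^*\fn(-N\Delta)\to\sT$. This map is an isomorphism outside $D$.

Let $D_1,\dots,D_\rho$ be the components of $D$ that dominate $\pp^1$, are not exceptional over $W$, and meet the preimage of $\sH^\circ$. The geometric generic fibre of $\sZ\to\pp^1$ is a product, with one factor $P_{m_i}$ for each point in the fibre of $Z_i$. The Galois group permutes the points of each $Z_i$ transitively. So Lemma~\ref{punct}\,(b) gives
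\begin{equation}\label{rho}
\rho\le\sum_i\lfloor m_i/2\rfloor\le\lfloor d/2\rfloor .
\end{equation}

Let $Y_\alpha$ be the variety of $N$-jets of local sections of $\pi$, at points of $U$, that meet $D_\alpha$ transversally and meet no other component of $D$. It is smooth, irreducible and stable under ${\mathbb G}_m$. A point of $Y_\alpha$ determines a polar part, and hence a class in $H^1(\fn)$, and this is compatible with scaling. For these polar parts $h_t$ is a constant $h_\alpha>0$. Namely, it is the order along $D_\alpha$ of the determinant of the map from $\pi^*\sA$ to the tautological algebra of $\sH$.

\medskip\noindent\emph{Step 4. All but boundedly many poles come from the $Y_\alpha$.}
Fix $\tau\in T$, and keep the notation $W,W',\dots$ for the fibres over $\tau$. The admissible curves with this cycle correspond to an open subset of the scheme of sections of $W\to\pp^1$. Let $Q$ be an irreducible component of that open set, $\sigma$ a general member, and $\sigma'$ its lift to $W'$. Since $W\to\pp^1$ is smooth along $\sigma$, deformation theory gives
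\[ \dim Q\ \ge\ \chi(\sigma^*T_{W/\pp^1})=-\sigma\cdot K_W-2+r .\]

Let $q$ be the number of points of $\sigma'^{-1}(D)$. Near $\sigma$ the lifts form a family with constant orders of contact along the components of $D$. Fixing the $q$ points, we get a subfamily of dimension at least $\dim Q-q$, whose tangent vectors lie in $H^0(\sigma'^*\sT)$. Moreover $h^1(\sigma'^*\sT)\le h^1(\fn(-N\Delta))$. By Riemann-Roch,
\[ \dim Q-q\ \le\ -\sigma'\cdot(K_{W'}+D)-2+\deg\Delta+r+h^1(\fn(-N\Delta)) .\]
Combining the two inequalities, we find
\[ \sigma'\cdot(K_{W'/W}+D)-q\ \le\ \deg\Delta+h^1(\fn(-N\Delta)) .\]
The right-hand side is bounded independently of $\tau$ and $g$.

Each of the $q$ points contributes at least $1$ to the intersection number. If a point of $U$ contributes exactly $1$, then $\sigma'$ meets a single non-exceptional component of $D$ there, transversally. As the curve is admissible, the jet of $\sigma'$ then lies in some $Y_\alpha$. The other points have bounded total contribution. So the poles of $y_n$ at these points have total order at most $c$, for a constant $c$ independent of $\tau$ and $g$.

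\medskip\noindent\emph{Step 5. The count.}
Collections of polar parts of total order at most $c$ are parametrized by a $T$-scheme of finite type. Stratify it into finitely many irreducible pieces $B$, on each of which the number of poles and the sum $\sum h_t$ in \eqref{genus} are constant. After shrinking $T$, the spaces $H^1(\fn)$ form a vector bundle $E$, and $B,Y_1,\dots,Y_\rho$ satisfy the hypotheses of Lemma~\ref{sum}.

Given $n_1,\dots,n_\rho$, consider the open part of $M_{\rm red}$ where the base points of the jets are distinct from each other and from the poles of $b$. The rational sections $y_n$ with these polar parts form an affine bundle $\widetilde M$ over it. By \eqref{genus} the corresponding curves have constant genus, given by
\begin{equation}\label{lin}
\sum_{\alpha=1}^\rho n_\alpha h_\alpha=c_B-g
\end{equation}
for a constant $c_B$. They form a flat family. Indeed $\sA[y]$ is generated over $\sA$ by $1,y,\dots,y^{d-1}$, so it lies in $\sA(R)$ for a relative effective divisor $R$ on $\pp^1\times\widetilde M$. The quotient is finite over the reduced scheme $\widetilde M$, with fibres of constant length, and so it is flat. We thus have a morphism $\widetilde M\to\HH(d,g)$, invariant under permutation of equal factors.

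By Step 4, the closures of the images of these morphisms contain all admissible curves with cycle in $T$. By Lemma~\ref{sum}, each closure has a bounded number of irreducible components. Finally, \eqref{lin} has $O(|g|^{\rho-1})$ solutions in non-negative integers, and none for $g\ll0$ if $\rho=0$. The theorem now follows from \eqref{rho}.
\end{proof}

\begin{corollary}\label{almost}
Let $d\ge3$. There is a constant $c_d>0$ such that $n(d,g)\ge c_d|g|^{\lfloor3d/4\rfloor-1}$ for $g\ll0$. Consequently
\[ \frac{r(d,g)}{n(d,g)}=O\bigl(|g|^{\lfloor d/2\rfloor-\lfloor3d/4\rfloor}\bigr)\longrightarrow0\qquad\text{as }\ g\to-\infty ,\]
i.e.\ almost all components of\, $\HH(d,g)$ are non-reduced.
\end{corollary}

\begin{proof}
Double lines exist in every genus $g\le0$. Moreover $n(3,g)\sim|g|/3$ by \cite{N}, and $n(4,g)\sim g^2/24$ by \cite{NS}. So $n(d',g)$ is at least of order $|g|^{d'-2}$ for $d'=2,3,4$.

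Write $d=d_1+\dots+d_j$ with $1\le d_i\le4$ and $j=\lceil d/4\rceil$. At a disjoint union of curves, the Hilbert scheme is \'etale locally the product of the Hilbert schemes of the parts. Hence components of the $\HH(d_i,g_i)$, where $\sum(g_i-1)=g-1$, give a component of $\HH(d,g)$. Each component arises in boundedly many ways, because its generic curve has at most $d$ connected components.

Suppose that $l$ of the $d_i$ exceed $1$. The number of ways of distributing the genus, with $|g_i|\ge|g|/2l$ for these $l$ parts, is of order $|g|^{l-1}$. So the number of components obtained is at least of order $|g|^a$, where
\[ a=l-1+\sum_{d_i>1}(d_i-2)=d-j-1=\lfloor3d/4\rfloor-1 .\]
Since $\lfloor3d/4\rfloor>\lfloor d/2\rfloor$ for $d\ge3$, we conclude by Theorem~\ref{count}.
\end{proof}

\end{document}
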